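# Exact Component Spectra of Random-Phase Turbulence in a Quantum Fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate how the incompressible, compressible and quantum pressure spectra of a three-dimensional quantum fluid depend on its momentum distribution $n(k)$. We assume the Gaussian statistics of weak-wave turbulence and make no expansion in wave amplitude, so vortices are included at any density. Each component spectrum has the exact form $T(k)^2n(k)+S(k)/k^2$. Without a condensate, the infrared weights $T(0)^2$ are universal: $(2G/3)^2$, $(1/2-2G/3)^2$ and $1/4$ respectively, where $G$ is Catalan's constant. A $k^{-7/3}$ inverse particle cascade therefore appears in all three components, and is thirty times weaker in the compressible one than in the incompressible one. A state with a flat infrared momentum distribution gives $k^{-2}$ in every component. Within weak-wave statistics, a $k^{-7/3}$ range confined to the compressible spectrum, as reported for strongly shaken condensates, is thus not the signature of an inverse cascade. We also obtain the energy partition at any condensate fraction. For a broad class of spectra, the incompressible energy is at most twice the compressible energy, and can exceed it only if the condensate fraction is below $1/e$.

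## I. Introduction

Turbulent cascades are commonly recognized by their power laws. Box-trapped Bose gases have made these laws, and the fluxes behind them, accessible to controlled measurement [1–3]. A quantum fluid carries both vortices and sound, so its kinetic energy is usually separated into incompressible, compressible and quantum pressure parts [4]. Retaining the quantum phase in this separation gives component wave-action spectra $n^i$, $n^c$ and $n^q$, which can be compared with the momentum distribution $n(k)$ [5].

Weak-wave turbulence (WWT) theory predicts $n(k)$ itself. It gives $k^{-3}$ for the direct energy cascade, with a logarithmic correction when there is no condensate, and $k^{-7/3}$ for the inverse particle cascade [6–9]. Applying these predictions to a component requires knowing how that component depends on $n(k)$. The dependence is nonlinear, nonlocal, and singular at vortex cores.

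Fischer and Bradley [10] used the components to identify three regimes in simulations of a shaken condensate. With weak forcing, $n^c\simeq n^q\propto k^{-3.5}$. The two spectra separate as vortices enter the bulk. With strong forcing, the incompressible energy exceeds the compressible energy, coherence is lost, and $n^c$ alone approaches $k^{-7/3}$. They interpreted this as consistent with a WWT inverse cascade, and left its small-scale source as an open question. The classification is adopted in a recent review, which also cautions that a power law alone does not establish a cascade [11]. Martirosyan *et al.* [12] find a direct particle flux in a similar system, and note the lack of a theory of the mixed regime.

The closest analytical work concerns random waves. Berry and Dennis [13] found their vortex line density. Dos Santos Filho and dos Santos [14] obtained exponents for the incompressible spectrum of the unweighted velocity, including a flat infrared branch, using a numerically supported closure for an auxiliary field. In simulations, a 2:1 ratio of rotational to potential velocity spectra has been seen for free waves [15], and equipartition between flow and quantum pressure for wave dark matter [16]. None of these works determines the phase-retaining spectra.

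Here we derive the exact relation between these spectra and $n(k)$. We find that without a condensate, long waves register mainly as *incompressible* motion and quantum pressure. The same calculation gives parameter-free relations for the matching of $n^c$ and $n^q$, the growth and saturation of incompressible energy, and the accompanying loss of coherence.

Section II defines the ensemble. Section III derives the spectra, energies and vortex density, and Sec. IV gives the infrared laws. In Sec. V we compare with the three reported regimes and state the limits of the analysis. The appendices contain the longer proofs.

## II. Theoretical Model

We set $\hbar=m=1$, so the Gross-Pitaevskii healing length is $\xi=\mu^{-1/2}$ for chemical potential $\mu$. All the diagnostics considered are equal-time quantities, and depend only on the distribution of the field. In an infinite system we write

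$$\psi=\Psi+\phi .\tag{1}$$

The waves $\phi$ form a homogeneous, isotropic, circular Gaussian field of zero mean. This is the large-volume limit of a sum of modes with independent random phases, which is the leading-order ensemble of WWT [7]. We measure density in units of the wave density, so that

$$g(r)=\langle\phi(\mathbf r)\phi^*(0)\rangle=\int d^3k\,n_\phi(k)e^{i\mathbf k\cdot\mathbf r},\qquad g(0)=1 .\tag{2}$$

All moments of $n_\phi$ are assumed finite, and $\overline{k^2}=\int d^3k\,k^2n_\phi$.

The background $\Psi$ is a continuously differentiable random field, independent of $\phi$, with finite mean density and kinetic energy. Its distribution is invariant under translations, rotations and reflections, but is otherwise arbitrary. For example, it may be a non-Gaussian vortex tangle. From Sec. III B onward we take a uniform condensate, $\Psi=\sqrt\eta$. The condensate fraction is then $\eta/(1+\eta)$, and $n(k)=n_\phi(k)$ for $k>0$.

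Let $A=\psi/|\psi|$ be the phase factor and $\mathbf u=\mathrm{Im}(A^*\nabla\psi)$ the density-weighted velocity. Its incompressible part $\mathbf u^i$ is obtained with the projector $P(\mathbf k)=1-\hat{\mathbf k}\hat{\mathbf k}$, where $P(0)=0$, and $\mathbf u^c=\mathbf u-\mathbf u^i$. Following Refs. [5,10], we define

$$\mathbf w^i=iA\mathbf u^i,\qquad \mathbf w^c=iA\mathbf u^c,\qquad \mathbf w^q=A\nabla|\psi| ,\tag{3}$$

which sum to $\nabla\psi$. We also use the hydrodynamic field $\mathbf w^h=\mathbf w^i+\mathbf w^c$. The component spectra and energy densities are given by

$$\langle\mathbf w^\alpha(\mathbf r)\cdot\mathbf w^{\alpha*}(0)\rangle=\int d^3k\,k^2n^\alpha(k)e^{i\mathbf k\cdot\mathbf r},\qquad E^\alpha=\tfrac12\langle|\mathbf w^\alpha|^2\rangle ,\tag{4}$$

with $E_{\rm kin}=E^i+E^c+E^q$. For a general background, spectra are understood as measures.

## III. Decomposition of random waves

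### A. Spectral analysis

For every background, we show that

$$n^\alpha(k)=T_\alpha(k)^2\,n_\phi(k)+\frac{S_\alpha(k)}{k^2},\qquad S_\alpha\ge0 .\tag{5}$$

Here $S_\alpha$ is the power spectrum of the part of $\mathbf w^\alpha$ uncorrelated with $\phi$. The transfer functions are

$$T_q=T_h=\frac12,\qquad T_i=-\int_0^\infty dr\,\Gamma(r)\frac{j_1(kr)}{kr},\qquad T_c=\frac12-T_i ,\tag{6}$$

where $j_1$ is the spherical Bessel function and

$$\Gamma(r)\,\hat{\mathbf r}=\left\langle A(0)\frac{\nabla\psi^*(\mathbf r)}{|\psi(\mathbf r)|}\right\rangle .\tag{7}$$

The method is Gaussian integration by parts, as in Bussgang's treatment of distorted signals [17]. If $F$ depends on the field and its gradient at finitely many points, then $\langle F\phi^*(\mathbf y)\rangle=\langle\delta F\rangle$. The variation is taken with $\delta\psi(\mathbf r)=g(|\mathbf r-\mathbf y|)$ and $\delta\psi^*=0$.

This identity remains valid in the presence of vortices. Derivatives of $A$ with respect to $\psi$ are of order $1/|\psi|$, and $\phi(\mathbf r)$ has a bounded probability density in the complex plane. Hence $1/|\psi|$ has finite moments of every order below two, uniformly in $\Psi$. In particular, $\Gamma$ is bounded.

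By Eq. (2), it suffices to take $\delta\psi=e^{i\mathbf k\cdot\mathbf r}$. Suppose that $\langle\delta\mathbf w^\alpha(0)\rangle=i\mathbf kT_\alpha(k)$. Then $\mathbf w^\alpha$ has the same correlation with $\phi$ as the linearly filtered field $T_\alpha\nabla\phi$. Their difference is orthogonal to every $\phi(\mathbf y)$, so the two power spectra add, giving Eq. (5).

The local components are

$$\mathbf w^{q,h}=\tfrac12(\nabla\psi\pm\boldsymbol\chi),\qquad \boldsymbol\chi=A^2\nabla\psi^* .\tag{8}$$

Since $A^2=\psi/\psi^*$, we have $\delta\boldsymbol\chi=\delta\psi\,\nabla\psi^*/\psi^*$, whose mean vanishes by isotropy. Thus $T_q=T_h=1/2$.

For the incompressible component, we vary $2i\mathbf u=A^*\nabla\psi-A\nabla\psi^*$. Using $\partial_\psi A=\partial_{\psi^*}A^*=1/(2|\psi|)$,

$$2i\,\delta\mathbf u=\nabla(A^*\delta\psi)-\delta\psi\,\frac{\nabla\psi^*}{|\psi|} .\tag{9}$$

It follows that

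$$\langle\delta[iA(0)\mathbf u(\mathbf r)]\rangle=\frac i2\left\langle\frac{\mathbf u(\mathbf r)}{|\psi(0)|}\right\rangle+\frac12\nabla\!\left[\langle A(0)A^*(\mathbf r)\rangle e^{i\mathbf k\cdot\mathbf r}\right]-\frac12\Gamma\,\hat{\mathbf r}\,e^{i\mathbf k\cdot\mathbf r}.\tag{10}$$

The first term is a spherically symmetric radial field and the second is a gradient. Only the last has a curl, equal to $-\tfrac i2\Gamma\,(\mathbf k\times\hat{\mathbf r})e^{i\mathbf k\cdot\mathbf r}$. We insert this in the Biot-Savart formula

$$\mathbf u^i(0)=\lim_{\epsilon\to0}\int d^3r\,\zeta_\epsilon(r)\,\frac{\hat{\mathbf r}\times(\nabla\times\mathbf u)}{4\pi r^2}.\tag{11}$$

The smooth cutoff $\zeta_\epsilon$ rises from 0 to 1 on $[\epsilon,2\epsilon]$ and falls back to 0 on $[1/\epsilon,2/\epsilon]$. It allows the curl to be moved onto a smooth, compactly supported kernel. The corresponding Fourier multiplier is $P(\mathbf p)\int dr\,\zeta_\epsilon'(r)\sin(pr)/(pr)$. This is bounded by 2 and tends to $P(\mathbf p)$, so the limit holds in mean square.

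The angular average of $\hat{\mathbf r}\times(\mathbf k\times\hat{\mathbf r})e^{i\mathbf k\cdot\mathbf r}$ is $2\mathbf k\,j_1(kr)/(kr)$. We therefore obtain $T_i$ as in Eq. (6), with a factor $\zeta_\epsilon$ in the integrand. The integral of the absolute value is at most $C/k$, so dominated convergence removes the cutoff. This proves Eqs. (5) and (6).

One immediate consequence is $n^q\ge n_\phi/4$. Whatever tangle they are superposed on, random waves cannot appear in the compressible spectrum alone.

### B. Energy decomposition

We now take $\Psi=\sqrt\eta$. In Eq. (7), the variable $\partial_r\phi^*(\mathbf r)$ is independent of $\phi(\mathbf r)$, and $\langle\phi(0)\partial_r\phi^*(\mathbf r)\rangle=g'(r)$. A further integration by parts gives

$$\Gamma=g'\,W(g,\eta),\qquad W=\frac12\left\langle\frac1{|\psi(0)||\psi(\mathbf r)|}\right\rangle .\tag{12}$$

Appendix A expresses $W$ as an explicit double integral. It decreases strictly with $\eta$, and

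$$W(g,0)=K(g),\qquad W(g,\eta)\le\int_0^{\pi/2}\frac{e^{-\eta\sin^2\theta}\,d\theta}{\sqrt{1-g^2\sin^2\theta}},\tag{13}$$

where $K$ is the complete elliptic integral of the first kind with modulus $g$.

Because $\mathbf u^i$ and $\mathbf u^c$ are orthogonal,

$$2E^i=\langle\mathbf u\cdot\mathbf u^i\rangle=\mathrm{Re}\langle\nabla\psi^*\cdot\mathbf w^i\rangle=\int d^3k\,k^2\,T_i\,n_\phi .$$

Likewise $2E^q=\mathrm{Re}\langle\nabla\psi^*\cdot\mathbf w^q\rangle=\overline{k^2}/2$. Using $-g'(r)=\int d^3k\,k\,j_1(kr)n_\phi$, we find the full partition:

$$\frac{E^i}{E_{\rm kin}}=\frac1{\overline{k^2}}\int_0^\infty\frac{dr}r\,W(g,\eta)\,g'(r)^2,\qquad E^q=E^i+E^c=\frac{E_{\rm kin}}2 .\tag{14}$$

At fixed spectral shape, $E^i/E^c$ thus rises strictly as the condensate is depleted. For weak depletion (Appendix A),

$$\frac{E^i}{E_{\rm kin}}\sim\frac1{2\eta\,\overline{k^2}}\int_0^\infty\frac{dr}r\,g'^2,\qquad\eta\to\infty .\tag{15}$$

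A bound independent of spectral shape holds for positive mixtures of Maxwellians,

$$g(r)=\int d\nu(\tau)\,e^{-\tau r^2/2},\tag{16}$$

where $\nu$ is a probability measure on $\tau>0$. This class includes the cascade profiles $n_\phi\propto(k^2+k_F^2)^{-\gamma/2}e^{-k^2/k_D^2}$ for every $\gamma\ge0$, since these are completely monotone in $k^2$.

Here $\overline{k^2}=3\int\tau\,d\nu$. As $e^{-\tau r^2/2}$ decreases with $\tau$, Chebyshev's integral inequality gives $0<-g'/r\le g\,\overline{k^2}/3$. Equation (14) is then at most $\frac13\int_0^1gW\,dg$. Integrating Eq. (13) over $g$,

$$\frac{E^i}{E_{\rm kin}}\le\frac13\int_0^{\pi/2}\frac{e^{-\eta\sin^2\theta}}{1+\cos\theta}\,d\theta\le\frac13\left[1-\Big(\frac\pi2-1\Big)(1-e^{-\eta})\right].\tag{17}$$

The last step uses $e^{-\eta a}\le1-(1-e^{-\eta})a$ for $0\le a\le1$.

Two conclusions follow for this class. First,

$$E^i\le2E^c ,\tag{18}$$

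with equality only for a single Maxwellian with no condensate. In that case $E^i:E^c:E^q=2:1:3$ exactly.

Second, $E^i\ge E^c$ means $E^i/E_{\rm kin}\ge1/4$. Hence

$$E^i\ge E^c\quad\Longrightarrow\quad e^{-\eta}\ge\frac{2\pi-5}{2\pi-4}>0.562,\qquad\frac\eta{1+\eta}<0.366<\frac1e .\tag{19}$$

Reference [10] defines the coherence length by $g_1(l_c)=1/e$, where in our notation $g_1=(\eta+g)/(1+\eta)$. For a condensate fraction above $1/e$, this length is limited only by the container. Under the condition in Eq. (19), it is shorter than the distance at which the wave correlator $g$ falls to $0.003$.

### C. Vortices and density waves

By the Kac-Rice formula, the vortex line length per volume, $\mathcal L$, is the probability density of $\psi$ at zero times $\langle|\nabla\mathrm{Re}\,\phi\times\nabla\mathrm{Im}\,\phi|\rangle$. These factors are $e^{-\eta}/\pi$ and $\overline{k^2}/3$, so

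$$\mathcal L=\frac{\overline{k^2}}{3\pi}\,e^{-\eta}.\tag{20}$$

This is the result of Ref. [13], with the suppression by a coherent background that is familiar from speckle optics.

For weak depletion, vortices are exponentially rare, whereas Eq. (15) decays only as $1/\eta$. A small incompressible energy therefore does not measure the vortex content. In contrast, Eq. (19) shows that $E^i\ge E^c$ requires more than 56% of the maximum line density at the given $\overline{k^2}$.

To describe Bogoliubov waves we allow, in this subsection only, a real anomalous spectrum defined by $\langle\phi(\mathbf r)\phi(0)\rangle=\int d^3k\,n_a(k)e^{i\mathbf k\cdot\mathbf r}$. By Eq. (8), $k^2(n^q-n^h)$ is the real part of the cross spectrum of $\boldsymbol\chi$ and $\nabla\phi$.

Integration by parts now also varies $\psi^*$, with $\delta\psi^*(\mathbf r)=\langle\phi^*(\mathbf r)\phi^*(\mathbf y)\rangle$. Terms in which $A^2$ is varied again vanish by isotropy, leaving $\langle\delta\boldsymbol\chi\rangle=\langle A^2\rangle\nabla\delta\psi^*$. Thus $n^q-n^h=\lambda n_a$, where $\lambda=\mathrm{Re}\langle A^2\rangle$.

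For classical Bogoliubov modes with random phases, $n_a/n=-\mu/(\mu+k^2/2)$. We obtain

$$n^h-n^q=\frac{\lambda\,n(k)}{1+k^2\xi^2/2},\qquad\left|\sqrt{n^c}-\sqrt{n^h}\right|\le\sqrt{n^i}.\tag{21}$$

The second relation is the triangle inequality for spectra. Both hold at any amplitude within the Gaussian ensemble. For circular waves, $n_a=0$ and $n^h=n^q$ at every $k$.

As $\eta\to\infty$, we have $A\to1$. Then $\mathbf w^q\to\nabla\mathrm{Re}\,\phi$ and $\mathbf w^c\to i\nabla\mathrm{Im}\,\phi$ in mean square. The limiting spectra are $(n\pm n_a)/2$, which both approach $n/2$ for $k\xi\gg1$.

## IV. Steady-state turbulence without a condensate

We now set $\eta=0$ and consider

$$n(k)=k^{-\gamma}B(k),\qquad0\le\gamma<3 .\tag{22}$$

The cutoff $B\ge0$ is any radial Schwartz function on $\mathbb R^3$ with $B(0)>0$. The inverse cascade has $\gamma=7/3$. The case $\gamma=0$ includes a noncondensed thermal gas, and a direct cascade that flattens below some wavenumber.

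Equations (6), (12) and (13) give

$$T_i(k)=-\int_0^\infty dr\,K(g)\,g'(r)\,\frac{j_1(kr)}{kr}.\tag{23}$$

The product $K(g)g'$ is integrable, being $O(r|\ln r|)$ at the origin and $O(r^{\gamma-4})$ at infinity. As $k\to0$ the kernel tends to $1/3$, and the integrand becomes a total derivative. All dependence on the spectrum drops out:

$$T_i(0)=\frac13\int_0^1K(g)\,dg=\frac{2G}3,\qquad T_c(0)=\frac12-\frac{2G}3 ,\tag{24}$$

where $G=0.91596\ldots$ is Catalan's constant. The two terms of $T_c(0)\simeq-0.111$ nearly cancel.

It remains to control the residual spectra. In Appendix B we prove that **for $\gamma<12/5$, each $S_\alpha(k)$ is bounded and continuous, and $S_\alpha(0)>0$.** Combined with Eq. (5), this gives our main result. As $k\to0$,

$$n^\alpha(k)\sim\frac{S_\alpha(0)}{k^2}\qquad(0\le\gamma<2),\tag{25}$$

while for $2<\gamma<12/5$,

$$\boxed{\ \frac{n^i}n\to\frac{4G^2}9\simeq0.373,\qquad\frac{n^q}n\to\frac14,\qquad\frac{n^c}n\to\Big(\frac12-\frac{2G}3\Big)^2\simeq0.0122 .\ }\tag{26}$$

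The weights do not sum to one because the components also have cross spectra [5].

The remaining exponents are also constrained. At $\gamma=2$ every component scales as $k^{-2}$. For $\gamma\ge12/5$, the bound $n^c\ge T_c^2n$ makes $n^c$ diverge faster than $k^{-7/3}$. Within the whole family (22), therefore, *$n^c$ has infrared exponent $-7/3$ if and only if $n$ does.* When this happens all three components share the exponent, with

$$n^i:n^q:n^c\simeq30.5:20.4:1 .\tag{27}$$

The small compressible weight can extend to the coherence scale. For the Maxwellian $g=e^{-r^2/l_c^2}$, we insert $\frac13-\frac{x^2}{30}\le j_1(x)/x\le\frac13$ in Eq. (23) to get

$$0\le T_c(k)-T_c(0)\le\frac{(kl_c)^2}{30}\int_0^1K(g)\ln\frac1g\,dg .\tag{28}$$

All Taylor coefficients of $2K/\pi$ after the first are at most $1/4$. The integral is therefore at most $\frac\pi2[1+\frac14(\frac{\pi^2}8-1)]<1.67$. It follows that $T_c^2<0.013$ and $T_i^2>0.15$ throughout $kl_c\le2$.

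Finally, every state with $\gamma<2$ has a decade over which the mean logarithmic slope of $n^c$ is exactly $-7/3$. Indeed, $e(k)=k^2n^c(k)$ is continuous and integrable, with $e(0)>0$. The function $e(10k)-10^{-1/3}e(k)$ is positive at $k=0$, but its integral over $d^3k$ is negative. It must therefore vanish, and its first zero gives the required decade. This argument does not bound the curvature within that decade. It does show that the mean slope occurs even in a Maxwellian gas with no flux.

## V. Discussion and Conclusions

### A. Discussion

We can now compare the exact relations with the three regimes of Ref. [10].

*Weak wave turbulence.—* When $n^i$ is small, Eq. (21) forces $n^c\simeq n^q$ at large $k\xi$ and separates the two for $k\xi\lesssim1$, as reported. For weak depletion both components inherit the shape of $n(k)$. Their common exponent is thus a consequence of random phases, and would be shared for any cascade law.

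*Mixed turbulence.—* Equations (14) and (20) describe the crossover at every condensate fraction. The difference between $n^h$ and $n^q$ stays small relative to $n$ at large $k\xi$, even when vortices are dense. A substantial separation of $n^c$ from $n^q$ there requires appreciable $n^i$. In the simulations, the separation occurs as $n^i$ and $n^c$ become comparable.

*Strong vortex turbulence.—* Equation (19) links three reported features: $E^i>E^c$, a dense tangle, and the collapse of $l_c$. Equation (18) limits the growth of $E^i/E^c$ without any assumption about vortex packing.

The inverse-cascade interpretation, however, conflicts with Eq. (27). With WWT statistics, the compressible spectrum is the weakest of the three indicators of such a cascade. If those statistics fail, the four-wave prediction loses its justification.

Equation (25) suggests a simpler explanation. Loss of coherence leaves $n(k)$ flat for $kl_c\ll1$. The compressible spectrum then follows $k^{-2}$ in the infrared and steepens at larger $k$. Over one decade, $k^{-2}$ and $k^{-7/3}$ differ by a factor of only 2.15. This explanation needs no small-scale source of compressible particles.

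Its application to Ref. [10] is an interpretation rather than a proof. We have not shown that the simulated field is Gaussian, and a box of side 20–40$\xi$ has boundary effects and a limited infrared range. The interpretation can be tested on stored wave functions, since Eqs. (14) and (23) predict the energy partition and the cross spectra with $\nabla\psi$ from $g_1(r)$ alone. A second test is to randomize the Fourier phases of a bulk snapshot. This removes the mean nonlinear flux, and should leave the compressible scaling intact.

### B. Conclusions

We have related the component spectra of a random-phase quantum fluid exactly to its momentum distribution, at arbitrary vortex density. An inverse cascade has a universal signature, Eq. (27), in which the compressible component carries about 1% of the power law. A state with a flat infrared momentum distribution instead has a $k^{-2}$ range in every component. The energy partition follows from the two-point correlator, and for mixtures of Maxwellians the dominance of incompressible energy forces the condensate fraction below $1/e$.

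These results take $n(k)$ as given, and do not determine the exponent $-3.5$ or the forcing amplitudes at the crossovers. Combining them with a kinetic equation for the depletion would address the second question. It would also be useful to measure $\Gamma(r)$ in a strongly interacting tangle, where Eq. (6) gives the departure from the universal weights.

## Appendix A: The function W

Write $|\psi|^{-1}=\pi^{-1/2}\int_0^\infty ds\,s^{-1/2}e^{-s|\psi|^2}$ at both points, with parameters $s$ and $t$. Let $a=s/(1+s)$ and $b=t/(1+t)$. The Gaussian average is

$$\langle e^{-s|\psi(0)|^2-t|\psi(\mathbf r)|^2}\rangle=\frac{(1-a)(1-b)}{1-abg^2}\,e^{-\eta Q},\qquad Q=\frac{a+b-2abg}{1-abg^2}.$$

Substituting $a=\sin^2\theta$ and $b=\sin^2\theta'$ gives

$$W(g,\eta)=\frac2\pi\int_0^{\pi/2}\!\!\int_0^{\pi/2}\frac{e^{-\eta Q}}{1-abg^2}\,d\theta\,d\theta' .\tag{A1}$$

Since $Q=a+b(1-ag)^2/(1-abg^2)$, and $Q$ is symmetric, we have $Q\ge\max(a,b)$. This proves that $W$ decreases strictly with $\eta$. Replacing $Q$ by $a$ and integrating over $\theta'$ gives Eq. (13), with equality at $\eta=0$.

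Near the origin $Q\simeq\theta^2+\theta'^2$, so Laplace's method gives $\eta W\to1/2$ for $|g|<1$. Splitting the domain at $\max(a,b)=1/2$ gives $W\le C/\eta+e^{-\eta/2}K(g)$. The integral $\int K(g)g'^2\,dr/r$ is finite by Eq. (14) at $\eta=0$. Dominated convergence then yields Eq. (15).

## Appendix B: Residual spectra

We assume Eq. (22) with $\gamma<12/5$, and set $\sigma=\min(1,3-\gamma)>3/5$. Then $g$ is smooth, and its derivatives of order $j$ are $O(r^{-\sigma-j})$. We write $\|\cdot\|$ for the root mean square. Constants $C$ depend only on $n(k)$.

We use the Wiener-Hermite expansion, with $\Pi_\ell$ the projection on order $\ell$, and two standard facts [18,19].

1. *Gebelein's inequality.* Let $F$ and $F'$ be functions of two jointly Gaussian vectors with largest canonical correlation $\varrho$. Then $|\langle(\Pi_\ell F)^*\Pi_\ell F'\rangle|\le\varrho^\ell\|\Pi_\ell F\|\|\Pi_\ell F'\|$.
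2. *Mehler's formula.* Let $\psi_t=t\psi+\sqrt{1-t^2}\,\tilde\psi$, where $\tilde\psi$ is an independent copy of $\psi$. Then $\langle F[\psi]^*F'[\psi_t]\rangle=\sum_\ell t^\ell\langle(\Pi_\ell F)^*\Pi_\ell F'\rangle$.

A global phase rotation multiplies $\mathbf w^\alpha$ by the same phase. Each term of its expansion therefore has one more factor of $\psi$ than of $\psi^*$. The first order is $T_\alpha\nabla\psi$, so $S_\alpha=S_{\alpha,3}+S_{\alpha,\ge5}$, with both terms nonnegative. Beyond first order $\mathbf w^q=-\mathbf w^h$, and always $\mathbf w^c=\mathbf w^h-\mathbf w^i$.

### 1. Reduction to two points

The real-space form of the transverse projector gives

$$\mathbf w^i(0)=\tfrac23\mathbf w^h(0)+\int d^3z\,M(\mathbf z)\mathbf F_{\mathbf z},\tag{B1}$$

$$M=\frac{3\hat{\mathbf z}\hat{\mathbf z}-1}{4\pi z^3},\qquad\mathbf F_{\mathbf z}=iA(0)\left[\mathbf u(\mathbf z)-\mathbf u(0)1_{z<1}\right].$$

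The integral over expanding balls converges in mean square. This is because the truncated multipliers are uniformly bounded and converge for $k\neq0$ [20], while the ergodic, zero-mean field $\mathbf u$ has no spectral weight at $k=0$.

For any two field values,

$$|A(\psi)-A(\psi')|\le2|\psi-\psi'|^{1/2}|\psi|^{-1/2}.\tag{B2}$$

Hölder's inequality then gives $\|\mathbf F_{\mathbf z}\|\le Cs_z$, where $s_z=\min(1,z^{1/2})$. In the estimates below, $\mathbf w^h(0)$ counts as one extra term with $\mathbf z=0$ and $s_z$ replaced by 1.

The variable $\mathbf F_{\mathbf z}$ depends on $\psi$ and $\nabla\psi$ at $0$ and $\mathbf z$. We need a uniformly nondegenerate basis for these eight complex variables.

For $z\ge1$ we use the variables themselves. Their covariance matrix is nonsingular, since a nonzero exponential polynomial cannot vanish on the open set where $n>0$. It also has a nonsingular limit as $z\to\infty$.

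For $z<1$ we use divided differences along the segment. We take those of $\psi$ at the nodes $0,0,z,z$, and those of the two transverse derivatives at the nodes $0,z$. Each is an average of a derivative of order at most three. As $z\to0$ they tend to nonzero multiples of eight distinct derivatives of $\psi$, whose covariance is again nonsingular. Compactness gives uniform bounds.

Orthonormalizing in each case gives a basis $X_a$ with uniformly bounded coefficients.

### 2. Orders five and higher

Fix Cartesian components of $\mathbf F_{\mathbf z}$ and of the translate of $\mathbf F_{\mathbf z'}$ by $\mathbf r$. Let $c_\ell$ be the covariance of their order-$\ell$ parts, and $c_{\ge5}=\sum_{\ell\ge5}c_\ell$. Gebelein's inequality, applied in the bases above, gives

$$|c_{\ge5}|\le Cs_zs_{z'}\sum_{\mathbf y\in\{0,\mathbf z,-\mathbf z',\mathbf z-\mathbf z'\}}(1+|\mathbf r-\mathbf y|)^{-5\sigma}.\tag{B3}$$

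This is integrable in $\mathbf r$. However, $|M|$ is not integrable at infinity, so we also need decay in $D=\min_\pm|\mathbf z\pm\mathbf z'|$.

Let $D>6$. One of the four points $0,\mathbf z,\mathbf r,\mathbf r+\mathbf z'$ is at least $D/6$ from all the others. Otherwise, linking points closer than $D/6$ would produce either one connected cluster or two pairs, and each alternative gives $\min_\pm|\mathbf z\pm\mathbf z'|<D$.

By Mehler's formula, $c(t)=\sum_\ell t^\ell c_\ell$ is an average in which the last two points carry the field $\psi_t$. The isolated point contributes a factor $A$ or $\mathbf u$, or a conjugate, which has zero mean. The product of the other factors has bounded norm.

Correlations between $\psi$ and $\psi_t$ are at most $t$. The basis variables for the other three points therefore have a covariance matrix bounded below by a constant times $1-t$. Each has covariance $O(D^{-\sigma})$ with the variables at the isolated point. Gebelein's inequality and Eq. (B2) give, respectively,

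$$|c(t)|\le C(1-t)^{-1/2}D^{-\sigma},\qquad|c(1)-c(t)|\le C(1-t)^{1/4}.$$

We use the first bound up to $1-t=D^{-4\sigma/3}$ and the second beyond it. This yields $|c(t)|\le C\delta$ on $[0,1]$, with $\delta=D^{-\sigma/3}$.

Now $c(t)=c_1t+c_3t^3+O(t^5)$, uniformly in the points. Evaluating at $t=\delta^{1/5}$ and $t=\delta^{1/5}/2$ gives $|c_1|+|c_3|\le C\delta^{2/5}$. Hence

$$|c_{\ge5}|=|c(1)-c_1-c_3|\le C(1+D)^{-2\sigma/15},\tag{B4}$$

which holds trivially for $D\le6$ as well.

Choose $0<\beta<1$ with $5\sigma\beta>3$, and take the geometric mean of (B3) and (B4) with weights $\beta$ and $1-\beta$. For some $\epsilon>0$,

$$\int d^3r\,|c_{\ge5}|\le C(s_zs_{z'})^\beta(1+D)^{-\epsilon}.$$

This is integrable against $z^{-3}z'^{-3}d^3z\,d^3z'$. The factors $s_z^\beta$ give convergence at the origin. At large $z$, the region $z'<z/2$ contributes at most $C\int dz\,z^{-1-\epsilon}\ln z$, and the region $z/2\le z'\le z$ at most $C\int dz\,z^{-1-\epsilon}$. The region $z'>z$ follows by symmetry.

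The covariance of $\sum_{\ell\ge5}\Pi_\ell\mathbf w^\alpha$ is therefore integrable, so $S_{\alpha,\ge5}$ is bounded and continuous.

### 3. Third order

Shift the field by $f=\sum_{j=1}^3\epsilon_je^{i\mathbf k_j\cdot\mathbf r}$. The third-order Wiener kernel $\boldsymbol\varphi^\alpha$ is the coefficient of $\epsilon_1\epsilon_2\epsilon_3^*$ in $\langle\mathbf w^\alpha[\psi+f](0)\rangle$. It determines the spectrum through

$$S_{\alpha,3}(k)=\frac12\int d^3k_1d^3k_2\,|\boldsymbol\varphi^\alpha|^2\,n(k_1)n(k_2)n(k_3),\qquad\mathbf k_3=\mathbf k_1+\mathbf k_2-\mathbf k .\tag{B5}$$

Writing $|\psi|^{-2}=\int_0^\infty ds\,e^{-s|\psi|^2}$ gives

$$\langle A(\psi+f)^2\rangle=f^2\int_0^1da\,(1-a)e^{-a|f|^2}=\tfrac12f^2+O(|f|^4).$$

By Eq. (8), $\boldsymbol\varphi^h=-\boldsymbol\varphi^q=i\mathbf k_3/2$.

Next let $\boldsymbol\varphi_{\mathbf z}$ be the kernel of $\mathbf F_{\mathbf z}$, and let $\kappa=k_1+k_2+k_3$. For $z<1$, this kernel is a cubic form in the Fourier symbols of the $X_a$, with coefficients $O(s_z)$. The symbols and their gradients are bounded by $C(1+k)^3$. Thus $\boldsymbol\varphi_{\mathbf z}$ and its wavevector derivatives are bounded by $Cs_z(1+\kappa)^9$.

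For $z\ge1$, we replace $\nabla\psi(\mathbf z)$ by its conditional mean given the two field values, which is $\nabla g\,[\psi(0)-g\psi(\mathbf z)]/(1-g^2)$. Then

$$\langle\mathbf F_{\mathbf z}[\psi+f]\rangle=\Phi_1\nabla f(\mathbf z)+\Phi_2\nabla f^*(\mathbf z)+\Phi_3\nabla g(z).$$

The $\Phi_j$ are Gaussian convolutions, and are smooth in $f(0)$, $f(\mathbf z)$ and $g$ because $\sup_{z\ge1}|g|<1$.

If $g$ and $\nabla g$ are set to zero, the two points are independent. Since $\langle A(\psi+f)\rangle=\frac{\sqrt\pi}2f+O(|f|^3)$, the cubic term is then $\frac\pi8f(0)[f^*\nabla f-f\nabla f^*](\mathbf z)$. Its kernel is

$$\boldsymbol\varphi^0_{\mathbf z}=\frac{i\pi}8(\mathbf k_1+\mathbf k_3)e^{i(\mathbf k_1-\mathbf k_3)\cdot\mathbf z}+(1\leftrightarrow2).$$

The difference $\boldsymbol\varphi_{\mathbf z}-\boldsymbol\varphi^0_{\mathbf z}$ is a finite sum of terms $O(|g|)\mathbf k_je^{i\mathbf p\cdot\mathbf z}$ and $O(|g'|)e^{i\mathbf p\cdot\mathbf z}$. The coefficients are independent of the wavevectors, and $\mathbf p$ is a signed partial sum of the $\mathbf k_j$. This difference is integrable against $|M|$. Its change from $\kappa=0$ is at most $C(|g|+z|g'|)\kappa\le Cz^{-\sigma}\kappa$.

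Finally, $\int_{z>1}d^3z\,Me^{i\mathbf p\cdot\mathbf z}$ equals $P(\mathbf p)$ plus a bounded continuous function. Equation (B1) therefore gives

$$\boldsymbol\varphi^i=\frac{i\pi}8\left[P(\mathbf k_1-\mathbf k_3)(\mathbf k_1+\mathbf k_3)+(1\leftrightarrow2)\right]+\mathbf R,\tag{B6}$$

where $\mathbf R$ is continuous and $|\mathbf R-\mathbf R(0)|\le C\kappa(1+\kappa)^9$. Inversion symmetry makes $\boldsymbol\varphi^i$ odd, so $\mathbf R(0)=0$. For every component, then,

$$|\boldsymbol\varphi^\alpha|\le C\kappa(1+\kappa)^9 .\tag{B7}$$

*Continuity.* Let $N=(1+k)^{18}n$. By (B7), the integrand of (B5) is bounded by $C(k_1^2+k_2^2+k_3^2)N(k_1)N(k_2)N(k_3)$, whose integral is $3C\,(k^2N)*N*N$. For $\gamma<12/5$ we have $N\in L^{5/4}$ and $k^2N\in L^{5/2}$. Young's inequality gives $N*N\in L^{5/3}$, the dual of $L^{5/2}$, so the triple convolution is bounded and continuous. As $\mathbf k$ tends to any limit, the integrand and its bound converge almost everywhere. The generalized dominated convergence theorem shows that $S_{\alpha,3}$ is bounded and continuous.

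*Positivity.* Suppose $S_{\alpha,3}(0)=0$. Since $n>0$ near the origin, $\boldsymbol\varphi^\alpha(\mathbf k_1,\mathbf k_2,\mathbf k_1+\mathbf k_2)$ must vanish for all small nonzero $\mathbf k_1$ and $\mathbf k_2$, where it is continuous. For $\alpha=q$ or $h$ this contradicts $\boldsymbol\varphi^h=i\mathbf k_3/2$.

For $\alpha=i$ or $c$, fix $\mathbf k_1\ne0$ and let $\mathbf k_2\to0$ along a unit vector $\mathbf e$. By (B6), the limit is $\pm\frac{i\pi}4P(\mathbf e)\mathbf k_1$ plus a term independent of $\mathbf e$. It cannot vanish both for $\mathbf e\parallel\mathbf k_1$ and for $\mathbf e\perp\mathbf k_1$.

Hence $S_\alpha(0)\ge S_{\alpha,3}(0)>0$, which completes the proof.
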